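# Strongly increasing sequences of every length below ω₄

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lambie-Hanson and Larson forced, over a model of determinacy, a very strongly increasing sequence of length $\omega_2$ in $\omega^\omega$. They also showed in ZFC that length $\omega_4$ is impossible. We prove that it is consistent, relative to ZFC alone, that such sequences exist in every length below $\omega_4$. This answers both questions at the end of their paper and shows that their upper bound is optimal.

## 1. Introduction

For $f,g\in\omega^\omega$, the relations $f<g$ and $f\le g$ are meant pointwise, and $f<^*g$ means that $f(k)<g(k)$ for all but finitely many $k$.

Following [5], a sequence $\langle f_\alpha:\alpha<\gamma\rangle$ is *strongly increasing* if it is $<^*$-increasing and, for each limit $\beta<\gamma$, there are a club $E_\beta\subseteq\beta$ and $n_\beta<\omega$ such that $f_\alpha(k)<f_\beta(k)$ for all $\alpha\in E_\beta$ and $k\ge n_\beta$. It is *very strongly increasing* if, in addition:

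* one can take $n_\beta=0$ whenever $\operatorname{cf}\beta>\omega$;
* whenever $\beta+\omega<\gamma$ and $n<\omega$, there is $\alpha\in(\beta,\beta+\omega)$ such that $f_\alpha\le f_{\beta+\omega}$ and $f_\alpha$ vanishes below $n$.

To my knowledge, the best previous results are the following, all from Lambie-Hanson and Larson [5].

1. In ZFC, $\omega^\omega$ contains very strongly increasing sequences of every length below $\omega_2$.
2. A variation of $\mathbb P_{\max}$ over a model $L(A,\mathbb R)$ of $\mathsf{AD}^+$ produces one of length $\omega_2$.
3. In ZFC, $\omega^\omega$ contains no strongly increasing sequence of length $\omega_4$. The proof uses Shelah's club guessing and exact upper bounds [9].

They ask whether length $\omega_3$ is consistent, and what the consistency strength of length $\omega_2$ is.

**Theorem 1.** *Assume GCH, $\square_{\omega_2}$ and $\square_{\omega_3}$. There is a forcing extension in which $2^{\aleph_0}=\aleph_3$ and, for every $\gamma<\omega_4$, there is a very strongly increasing sequence of length $\gamma$ in $\omega^\omega$.*

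The hypotheses hold in $L$ [4]. So length $\omega_3$ is consistent, and the existence of a sequence of length $\omega_2$, or $\omega_3$, is equiconsistent with ZFC. By result 3, the range of lengths in Theorem 1 cannot be enlarged.

Theorem 1 is deduced in Section 6 from the following.

**Theorem 2.** *Under the same hypotheses, there is a forcing extension with $2^{\aleph_0}=\aleph_3$ containing sets $T_\alpha\subseteq\omega$, for $\alpha<\omega_3$, such that:*

* *if $\alpha<\beta$, then $T_\alpha\setminus T_\beta$ is finite and $T_\beta\setminus T_\alpha$ is infinite;*
* *if $\operatorname{cf}\beta>\omega$, then $T_\alpha\subseteq T_\beta$ for a club of $\alpha<\beta$.*

We add the sets and the clubs simultaneously by finite conditions. The construction takes place one cardinal higher: the ground model's $\omega_2,\omega_3,\omega_4$ become $\omega_1,\omega_2,\omega_3$. This lets all side conditions be countably closed. We can then amalgamate conditions by reflecting a whole countable elementary submodel into a side condition.

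Several ingredients are adapted from earlier work. Models as side conditions and $\rho$-functions are due to Todorčević [10, 11]. Clubs were added with finite conditions by Baumgartner [1], and at $\omega_2$ by Friedman [2] and Mitchell [6]. Mitchell also added many clubs simultaneously, and our Lemma 8 is inspired by his comparison of models; see also Gilton–Krueger [3]. The two-type side conditions of Neeman [8] and Mohammadpour–Veličković [7] also guided the construction. No results from these papers are assumed.

## 2. Preparing the ground model

In Sections 2–5, put
$$\mu=\omega_2,\qquad \nu=\omega_3,\qquad \lambda=\omega_4.$$
Fix a $\square_\mu$-sequence $\langle C_\eta:\eta<\nu\text{ limit}\rangle$ and a $\square_\nu$-sequence $\langle D_\beta:\beta<\lambda\text{ limit}\rangle$. Thus $D_\beta$ is a club in $\beta$ of order type $o(\beta)\le\nu$, and $D_\alpha=D_\beta\cap\alpha$ for $\alpha\in\operatorname{acc}D_\beta$. The same holds for the $C_\eta$, with order types at most $\mu$.

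Write $D_\beta(i)$ for the $i$-th element of $D_\beta$, with $D_\beta(o(\beta))=\beta$, and similarly for $C_\eta$. Put $D_{\beta+1}=\{\beta\}$.

**Lemma 3.** *After a forcing preserving cofinalities and GCH, there are $\rho:[\lambda]^2\to\nu$ and $\theta:\nu\to\nu$ such that the sets*
$$B(\beta,t)=\{\alpha<\beta:\rho(\alpha,\beta)\le t\},\qquad X_t(\beta)=\{\alpha<\beta:\rho(\alpha,\beta)<t\}\qquad(t<\nu)$$
*have the following properties.*

* **(R1)** *If $\alpha\in B(\beta,t)$, then $B(\alpha,t)=B(\beta,t)\cap\alpha$. Consequently, if $\alpha\in X_t(\beta)$, then $X_t(\alpha)=X_t(\beta)\cap\alpha$.*
* **(R2)** *$B(\beta,t)$ is closed in $\beta$ and has order type less than $\theta(t)$.*
* **(R3)** *$\rho(\alpha,\beta)\ge\operatorname{otp}(D_\beta\cap\alpha)$. If $\alpha\in\operatorname{acc}D_\beta$, then $X_t(\alpha)=X_t(\beta)\cap\alpha$.*
* **(R4)** *$\rho(\alpha,\alpha+1)\le\rho(\alpha,\beta)$ for $\alpha<\beta$.*
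* **(R5)** *If $t<\xi$ and $B(\alpha,t)\subseteq X_\xi(\beta)$, then $B(\alpha,t)\subseteq B(\beta,s)$ for some $s<\xi$.*

*Proof.* We first define $\rho_0(\alpha,\beta)$ by recursion on $\beta$, with $\rho_0(\beta,\beta)=0$. For $\gamma\in D_\beta$, let $w_\beta(\gamma)=\operatorname{otp}(D_\beta\cap\gamma)$, unless $\gamma$ has an immediate predecessor $\gamma'$ in $D_\beta$. In that case let
$$w_\beta(\gamma)=\max\{\operatorname{otp}(D_\beta\cap\gamma),\ w_\beta(\gamma'),\ \rho_0(\gamma',\gamma)\}.$$
For $\alpha<\beta$ put
$$\rho_0(\alpha,\beta)=\max\{w_\beta(\gamma),\rho_0(\alpha,\gamma)\},\qquad\text{where }\gamma=\min(D_\beta\setminus\alpha).$$
Define $B_0$ from $\rho_0$ as above. Then (R3) holds for $\rho_0$, and $\rho_0(\alpha,\alpha+1)=0$. Induction on $\beta$ gives $|B_0(\beta,t)|\le\mu$.

We prove (R1) for $\rho_0$ by induction on $\beta$. First we show, by induction on $\gamma\in D_\beta$, that $w_\beta(\gamma)\le t$ implies $B_0(\gamma,t)=B_0(\beta,t)\cap\gamma$. This is immediate for $\gamma=\min D_\beta$, and follows from coherence for $\gamma\in\operatorname{acc}D_\beta$. If $\gamma$ has predecessor $\gamma'$, both sets contain $\gamma'$, equal $B_0(\gamma',t)$ below $\gamma'$, and agree above $\gamma'$ by definition. For general $\alpha\in B_0(\beta,t)$, apply this and the induction hypothesis to $\gamma=\min(D_\beta\setminus\alpha)$.

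Next, for limit $\alpha\le\beta$ and all sufficiently large $\alpha'<\alpha$,
$$\rho_0(\alpha',\alpha)\le\rho_0(\alpha',\beta),\qquad \rho_0(\alpha,\beta)\le\max\{\rho_0(\alpha',\beta),o(\alpha)\}.\tag{1}$$
This is clear if $\alpha=\beta$ or $\alpha\in\operatorname{acc}D_\beta$. Otherwise $\min(D_\beta\setminus\alpha')=\min(D_\beta\setminus\alpha)$ for large $\alpha'$, and induction on $\beta$ applies. If $\alpha<\beta$ is a limit point of $B_0(\beta,t)$, then (1) and (R3) give $o(\alpha)\le t$, and hence $\rho_0(\alpha,\beta)\le t$. So $B_0(\beta,t)$ is closed in $\beta$.

Now use Hechler forcing at $\nu$ to add $\theta_0:\nu\to\nu$ eventually dominating all ground-model functions. This forcing is ${<}\nu$-closed, $\lambda$-c.c. and of size $\lambda$, so it preserves cofinalities and GCH. Let $b(\alpha)<\nu$ be least such that $\operatorname{otp}B_0(\alpha,s)\le\theta_0(s)$ for all $s\ge b(\alpha)$. Put
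$$\rho(\alpha,\beta)=\max\{\rho_0(\alpha,\beta),b(\alpha)\},\qquad \theta(t)=\theta_0(t)+2.$$
Properties (R1), (R3), (R4) and the order-type bound follow at once.

If $B(\alpha,t)$ is cofinal in a limit ordinal $\alpha$, then $b(\alpha)\le t$. Indeed, for $s\ge t$, the set $B_0(\alpha,s)$ is the union of its initial segments $B_0(\alpha',s)$ for $\alpha'\in B(\alpha,t)$, each of type at most $\theta_0(s)$. Together with the closure of $B_0(\beta,t)$, this proves (R2).

Property (R5) is trivial if $B(\alpha,t)$ is empty or $\alpha=\beta$, and follows from (R1) if $B(\alpha,t)$ has a maximum. Otherwise $B(\alpha,t)$ is cofinal in the limit ordinal $\alpha<\beta$. Then $o(\alpha),b(\alpha)\le t$, so (1) gives $\rho(\alpha,\beta)<\xi$. Take $s=\max\{t,\rho(\alpha,\beta)\}$. ∎

From now on, $V$ is this extension. By (R3), for limit $\beta$ and limit $\xi<\nu$,
$$\xi<o(\beta)\quad\Longrightarrow\quad X_\xi(\beta)=X_\xi(D_\beta(\xi))\subseteq D_\beta(\xi).\tag{2}$$

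## 3. Models and atoms

### Models

Let $\mathfrak A$ be $(H_\lambda,\in)$ expanded by a wellordering, the two square sequences, $\rho$ and $\theta$. For $K\prec\mathfrak A$ put $\nu_K=\sup(K\cap\nu)$ and $\lambda_K=\sup(K\cap\lambda)$.

A *model* is a $K\prec\mathfrak A$ that is closed under $\omega$-sequences, satisfies $|K|\le\nu$ and $o(\lambda_K)=\nu_K$, and is of one of two kinds:

* *small:* $|K|=\omega_1$ and $\operatorname{otp}C_{\nu_K}=K\cap\mu$;
* *large:* $\mu\subseteq K$ and $K$ is closed under $\omega_1$-sequences.

A model includes each of its elements of size at most $\omega_1$. A large model includes each of its elements of size at most $\mu$, so it satisfies $K\cap\nu=\nu_K$. By elementarity,
$$\sup(K\cap\beta)=D_\beta\bigl(\sup(K\cap o(\beta))\bigr)\qquad\text{for limit }\beta\in K.\tag{3}$$
In particular, if $\eta<\lambda_K$ is a limit point of $K\cap\lambda$ and $\gamma=\min(K\setminus\eta)$, then $D_\eta=D_\gamma\cap\eta$. Here and below, such minima are taken over ordinals.

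The same argument for $C$, together with the definition of smallness, gives the following for small $N$ and any limit point $\eta\le\nu_N$ of $N\cap\nu$:
$$\operatorname{otp}C_\eta\le N\cap\mu,\quad\text{with equality if and only if }\eta\notin N.\tag{4}$$

Fix a sufficiently large regular $\chi$.

**Lemma 4.** *For each $x\in H_\chi$ there is $K^*\prec H_\chi$ containing $x$ and $\mathfrak A$ such that $K=K^*\cap H_\lambda$ is a model. We may require any one of the following: $\nu\subseteq K$; $K$ is large and $\nu_K<\nu$; $K$ is small.*

*Proof.* Using GCH, choose elementary submodels of $H_\chi$ containing $x$ and $\mathfrak A$ as follows. Let $Q$ have size $\nu$ and be closed under $\mu$-sequences. Let $M_0\ni Q$ have size $\mu$ and be closed under $\omega_1$-sequences, and put $M=M_0\cap Q$. Let $N_0\ni M$ have size $\omega_1$ and be closed under $\omega$-sequences, and put $N=N_0\cap M$.

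Then $Q,M,N\prec H_\chi$ have the required closure properties. Also $\operatorname{cf}\lambda_Q=\nu$ and $\operatorname{cf}\nu_M=\mu$. By elementarity of $M_0$ and $N_0$,
$$\lambda_M=D_{\lambda_Q}(\nu_M),\qquad \lambda_N=D_{\lambda_M}(\nu_N),\qquad \nu_N=C_{\nu_M}(N\cap\mu).$$
So $Q$, $M$ and $N$ are as required. ∎

A small model $N$ is *below* a model $K$ if $N\cap\mu\in K$. If this fails, then $K$ is small and $K\cap\mu\subseteq N$.

**Lemma 5.** *Let $K,L$ be models and let $N$ be a small model.*

* (a) *A common limit point of $K\cap\lambda$ and $L\cap\lambda$ of uncountable cofinality is a limit point of $K\cap L\cap\lambda$.*
* (b) *Suppose $K\cap\mu\subseteq L$ and $t\in K\cap L\cap\nu$. Then $K\cap t\subseteq L$. If also $\gamma\in L$, $\beta\in X_t(\gamma)$ and $X_t(\beta)\in K$, then $\beta\in L$. In particular, $K\cap X_t(\gamma)\subseteq L$ for $\gamma\in L$.*
* (c) *Suppose $\beta\in K\cap N$ and $\operatorname{cf}\beta=\mu$. If $N$ is below $K$, then $\sup(N\cap\beta)\in K$. Otherwise $\sup(N\cap\beta)\ge\sup(K\cap\beta)$.*
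* (d) *If $N$ is below $K$, there is $Y\in K$ with $Y\subseteq K\cap\lambda$ that contains all elements and all limit points of $K\cap N\cap\lambda$.*

*Proof.* Part (a) follows from closure under $\omega$-sequences. For (c), use an increasing cofinal map $\mu\to\beta$ in $K\cap N$.

Let $e_t:\mu\to t+1$, for $t<\nu$, and $e'_\alpha:\nu\to\alpha+1$, for $\alpha<\lambda$, be the least surjections in the wellordering.

For (b), we have $K\cap t\subseteq e_t[K\cap\mu]\subseteq L$. The same holds with $\theta(t)$ in place of $t$. The position of $\beta$ in $X_t(\gamma)$ is $\operatorname{otp}X_t(\beta)\in K\cap\theta(t)\subseteq L$, so $\beta\in L$.

Part (d) is clear for large $K$, so let $K$ be small. Put $\zeta=\sup(K\cap N\cap\nu)$. By (4), $\operatorname{otp}C_\zeta\le N\cap\mu<K\cap\mu$, and hence $\zeta\in K$. Cofinally many $t\in\operatorname{acc}C_\zeta$ lie in $N$, and for these $C_\zeta\cap t=C_t\subseteq N$. Thus $C_\zeta\subseteq N$, and
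$$N\cap\zeta=\bigcup_{t\in C_\zeta}e_t[N\cap\mu]\in K.$$

Let $\eta=\sup(K\cap N\cap\lambda)$. The set $K\cap N\cap\operatorname{acc}D_\eta$ is cofinal in $\eta$, and each of its elements $\alpha$ has $o(\alpha)\in N\cap\zeta$. Therefore $o(\eta)\le\zeta<\nu_K$, so $\eta<\lambda_K$. With $\gamma=\min(K\setminus\eta)$, the set
$$\{e'_{D_\gamma(i)}(j): i,j\in N\cap\zeta,\ i<o(\gamma)\}$$
belongs to $K$, has size at most $\omega_1$, and includes $K\cap N\cap\lambda$. Let $Y$ be its closure. ∎

### Atoms

A *height* is an ordinal $\xi<\nu$ of uncountable cofinality. An *atom* is a pair $a=(\xi,X_\xi(\gamma))$, where $\xi$ is a height and $\gamma<\lambda$. We write $h(a)=\xi$ and $[a]=X_\xi(\gamma)$. In the forcing, the atom $a$ will put $D_\beta(h(a))$ into the generic club of $\beta$, for every $\beta\in[a]$ of cofinality $\nu$.

Write $a\le a'$ if $h(a)=h(a')$ and $[a]\subseteq[a']$. For a set $S$ of atoms, ${\downarrow}S$ is its downward closure.

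For a model $K$ and a height $\xi$, put
$$K^-(\xi)=\sup(K\cap\xi),\qquad W_K(\xi)=\bigcup_{\gamma\in K\cap\lambda}X_{K^-(\xi)}(\gamma).$$
If $\xi<\nu_K$, put also $K^+(\xi)=\min(K\setminus\xi)$. By elementarity and countable closure, $K^\pm(\xi)$ are heights. Write $\xi\sim_K\xi'$ if $K\cap\xi=K\cap\xi'$. For $\gamma\in K$, the set $K\cap X_\xi(\gamma)$ depends only on the $\sim_K$-class of $\xi$.

**Lemma 6.** *Let $K$ be a model and let $a$ be an atom of height $\xi<\nu_K$. There is $\gamma\in K$ with $K\cap X_\xi(\gamma)=K\cap[a]$. The atoms*
$$K^\pm a=\bigl(K^\pm(\xi),\,X_{K^\pm(\xi)}(\gamma)\bigr)$$
*do not depend on the choice of $\gamma$. They satisfy:*

* (a) *$K^+a\in K$ and $K\cap[K^\pm a]=K\cap[a]$. If $Z\in K$ and $K\cap Z\subseteq[a]$, then $Z\subseteq[K^+a]$.*
* (b) *$[K^-a]=[K^+a]\cap W_K(\xi)\supseteq[a]\cap W_K(\xi)$.*
* (c) *Suppose $h(a')\sim_K\xi$. If $\alpha\in[K^\pm a]$ and $K\cap[a]\cap(\alpha+1)\subseteq[a']$, then $\alpha\in[K^\pm a']$, with the same sign. In particular, $K\cap[a]\subseteq[a']$ implies $K^\pm a\le K^\pm a'$.*

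*Proof.* Write $[a]=X_\xi(\gamma_0)$ and $U=K\cap[a]$. If $U=\emptyset$, take $\gamma=0$. If $U$ has a maximum $\beta$, take $\gamma=\beta+1$, using (R4). Otherwise let $\eta=\sup U$. Since $\operatorname{cf}\xi>\omega$, (R2) shows that $[a]$ is closed under countable suprema below $\gamma_0$.

If $\operatorname{cf}\eta=\omega$, then $\eta\in K$ but $\eta\notin U$. So $\eta=\gamma_0$, and we take $\gamma=\eta$.

If $\operatorname{cf}\eta>\omega$, then $U\cap\operatorname{acc}D_\eta$ is cofinal in $\eta$. By (R1) and (R3), $X_\xi(\eta)=[a]\cap\eta$. This set is cofinal in $\eta$, so (2) gives $o(\eta)\le\xi<\nu_K$. Hence $\eta<\lambda_K$, and $\gamma=\min(K\setminus\eta)$ works by (R3).

Elementarity gives (a) and shows that $K^+a$ is independent of $\gamma$.

For (b), clearly $X_{K^-(\xi)}(\gamma)\subseteq[K^+a]\cap W_K(\xi)$. Conversely, let $\alpha\in W_K(\xi)$ belong to $[a]$ or to $[K^+a]$. Choose $\gamma'\in K$ and $t\in K\cap\xi$ with $\alpha\in B(\gamma',t)$. Put
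$$Z=B(\gamma',t)\cap\min(K\setminus(\alpha+1))\in K.$$
Then $\alpha\in Z$ and $K\cap Z\subseteq B(\alpha,t)\cup\{\alpha\}$. So $K\cap Z\subseteq[a]$, and hence $Z\subseteq[K^+a]$. By (R1), $Z$ has the form $B(\gamma'',t)$. By (R5) and elementarity, $Z\subseteq B(\gamma,s)$ for some $s\in K\cap\xi$. Thus $\alpha\in X_{K^-(\xi)}(\gamma)$. This proves (b), and shows that $K^-a$ is independent of $\gamma$.

For (c) with sign $+$, apply (a) for $a'$ to $Z=[K^+a]\cap\min(K\setminus(\alpha+1))$. The other sign follows from (b). ∎

If $a\in K$, then $K^+a=a$. If $K$ is large and $h(a)<\nu_K$, then $K^\pm a=(h(a),K\cap[a])\le a$.

When $\nu_K<\nu$, define the atom
$$\sigma_K=(\nu_K,X_{\nu_K}(\lambda_K)).$$
Since $K\cap\operatorname{acc}D_{\lambda_K}$ is cofinal in $\lambda_K$, (R3) gives $K\cap\lambda\subseteq[\sigma_K]$. Hence also $W_K(\nu_K)\subseteq[\sigma_K]$. We set $K^-a=\sigma_K$ when $h(a)\ge\nu_K$. With this convention, every atom $a$ satisfies
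$$h(K^-a)=K^-(h(a)),\qquad [a]\cap\bigl(K\cup W_K(h(a))\bigr)\subseteq[K^-a].\tag{5}$$

Let $A$ be a finite set of models $K$ with $\nu_K<\nu$. An *$A$-step* passes from an atom $a$ to $N^+a$ or $N^-a$, where $N\in A$ is small and $h(a)<\nu_N$. Let $S_A$ be the closure of $\{\sigma_K:K\in A\}$ under $A$-steps. This is a countable set. By Lemma 6(c) and the remarks above, ${\downarrow}S_A$ is closed under $K^\pm$, wherever defined, for every $K\in A$.

**Lemma 7.** *The atoms in $S_A$ have only finitely many heights.*

*Proof.* Otherwise let $\eta$ be the supremum of the first $\omega$ of these heights. Then $\eta$ is not a height. Let $A_0$ be the set of small $N\in A$ with $N\cap\eta$ cofinal in $\eta$. Each $N\in A_0$ contains $\eta$, so by Lemma 5(b) their intersections with $\eta$ are linearly ordered by inclusion.

We can therefore choose $\eta_0<\eta$ lying in every $N\in A_0$, above every $\nu_K<\eta$ with $K\in A$, and above $\sup(N\cap\eta)$ for every small $N\in A\setminus A_0$.

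No $\sigma_K$ has height in $(\eta_0,\eta)$. A step ending in this interval must use some $N\in A_0$. Since $\eta_0,\eta\in N$, it must also start in the interval. So no atom of $S_A$ has height in $(\eta_0,\eta)$, a contradiction. ∎

**Lemma 8.** *Let $K,N\in A$ with $N$ small. Let $b=N^\pm a$, where $a$ is any atom with $h(a)<\nu_N$. If*
$$\sup(K\cap N\cap\nu)\le h(b)<\nu_K,$$
*then $K^+b\in{\downarrow}S_A$.*

*Proof.* Put $\xi=h(b)$ and $U=K\cap[b]$. Choose $d\in{\downarrow}S_A$ of least height $\xi_1$ subject to $U\subseteq[d]$ and $\xi_1\ge K^-(\xi)$. The atom $\sigma_K$ is a candidate. By (5), $K^-d$ is also a candidate, so $\xi_1$ is a limit point of $K\cap\nu$.

Suppose $\xi_1>\xi$. By Lemma 5(a), $\xi_1$ is not a limit point of $N\cap\nu$. Since $\xi$ is an element or a limit point of $N\cap\nu$, we get $\xi\le N^-(\xi_1)<\xi_1$. Also $U\subseteq[b]\subseteq W_N(\xi_1)$. By (5), $N^-d$ is a candidate of smaller height, a contradiction.

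Thus $\xi_1\sim_K\xi$, and Lemma 6(c) gives $K^+b\le K^+d\in{\downarrow}S_A$. ∎

## 4. The forcing

For $A$ as above, define an *edge* $\alpha\to_A\beta$ in either of the following cases.

* **(E1)** $\operatorname{cf}\beta=\mu$, and $\alpha=\sup(N\cap\beta)$ for some small $N\in A$ with $\beta\in N$.
* **(E2)** $\operatorname{cf}\beta=\nu$, and $\alpha=D_\beta(h(a))$ for some $a\in S_A$ with $\beta\in[a]$.

In (E2) we have $o(\alpha)=h(a)$. In both cases $\beta$ is determined by $\alpha$ and the witness, using (2) in the second case:
$$\beta=\min(N\setminus\alpha)\quad\text{or}\quad\beta=\min([a]\setminus\alpha),\quad\text{respectively.}\tag{6}$$

By Lemma 7, each $\beta$ receives only finitely many edges. Edges increase both ordinals and cofinalities. So a directed path is either a single edge, or an (E1) edge followed by an (E2) edge. Let $\lhd_A$ be the transitive closure of $\to_A$.

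A *condition* in $\mathbb P$ is a tuple $p=(A,I,u,n,\langle s_\alpha:\alpha\in u\rangle)$ such that:

* **(P1)** $A$ is a finite set of models $K$ with $\nu_K<\nu$.
* **(P2)** $I$ is a finite set of triples $(\beta,x,y)$ with $x<y<\beta<\lambda$. For each such triple, there is no $\alpha\in(x,y]$ with $\alpha\to_A\beta$.
* **(P3)** $u\subseteq\lambda$ is finite, $n<\omega$, and each $s_\alpha\subseteq n$. If $\alpha,\beta\in u$ and $\alpha\lhd_A\beta$, then $s_\alpha\subseteq s_\beta$.

We write $S_p,\to_p,\lhd_p$ for the objects determined by $A_p$. Put $q\le p$ if:

* $A_q\supseteq A_p$, $I_q\supseteq I_p$, $u_q\supseteq u_p$ and $n_q\ge n_p$;
* $s^q_\alpha\cap n_p=s^p_\alpha$ for $\alpha\in u_p$;
* $s^q_\alpha\setminus n_p\subseteq s^q_\beta$ for $\alpha<\beta$ in $u_p$.

Note that $\mathbb P\subseteq H_\lambda$.

**Lemma 9.** *If $K$ is a model with $\nu_K<\nu$ and $p\in\mathbb P\cap K$, then adding $K$ to $A_p$ gives a condition $p+K\le p$.*

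*Proof.* We have $S_p\subseteq K$, and every small $N\in A_p$ is a subset of $K$. If $K$ is large, the only new atom is $\sigma_K$. If $K$ is small, the new atoms are $\sigma_K$ and the atoms $K^-a\ne a$ for $a\in S_p$. Indeed, no step applies to $\sigma_K$, and by Lemma 6(c) every step acts on $K^-a$ as it does on $a$.

No new atom has its height in $K$. Consequently no new edge starts in $K$. By (6), an old edge that starts in $K$ also ends in $K$. So (P3) persists.

Let $(\beta,x,y)\in I_p$. An edge into $\beta$ witnessed by $K$ or by $\sigma_K$ starts at $\sup(K\cap\beta)>y$. Suppose $K^-a$ witnesses an edge from $(x,y]$ into $\beta$, where $a\in S_p$. The largest $i$ with $D_\beta(i)\le y$ belongs to $K$ and is at least $K^-(h(a))$, so it is at least $h(a)$. Since $\beta\in[K^-a]\subseteq[a]$, the atom $a$ already violates (P2) for $p$. So (P2) persists too. ∎

## 5. Amalgamation

**Proposition 10.** *Let $\mathcal D\subseteq\mathbb P$, and let $K^*\prec H_\chi$ contain $\mathfrak A$ and $\mathcal D$. Suppose that $K=K^*\cap H_\lambda$ is a model. If $q\in\mathcal D$, and either $K\in A_q$ or $\nu\subseteq K$, then $q$ is compatible with a member of $\mathcal D\cap K$.*

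The proof occupies this section.

Choose a countable $H\prec(\mathfrak A,\mathcal D)$ with $q,K\in H$, and enumerate it as $\langle x_j:j<\omega\rangle$. By countable closure, $K$ contains both the theory of $(\mathfrak A,\mathcal D,x_j)_{j<\omega}$ and the partial sequence $\langle x_j:x_j\in K\rangle$. By elementarity, $K^*$ contains a sequence that has the same theory and extends this partial sequence. This gives an isomorphism
$$\varphi:H\to H'\prec(\mathfrak A,\mathcal D),\qquad H'\subseteq K,\qquad \varphi\restriction(H\cap K)=\mathrm{id}.$$
In particular, $H\cap H'=H\cap K$.

Put $r=\varphi(q)\in\mathcal D\cap K$. We will show that $q$ and $r$ are compatible. Since $S_q$ is countable, $S_q\subseteq H$ and $S_r=\varphi[S_q]\subseteq H'$. We record two facts.

**(F1)** *If $N\in A_q$ is small and below $K$, the set $Y$ of Lemma 5(d) can be chosen in $H\cap K$, and then $H'\cap Y\subseteq H$.*

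The choice is possible by elementarity. If $\varphi(x)\in Y=\varphi(Y)$, then $x\in Y\subseteq K$, so $\varphi(x)=x$.

**(F2)** *$K\cap{\downarrow}S_q\subseteq{\downarrow}S_r$.*

If $c\in K$ and $c\le d\in S_q$, then $c\le K^+d\in H\cap K\cap{\downarrow}S_q$. The atom $K^+d$ is fixed by $\varphi$, so it lies in ${\downarrow}S_r$.

Let $R$ be the closure of $S_q\cup S_r$ under $A_q$-steps. The next two lemmas describe $R$ as seen from $K$ and from $H$.

**Lemma 11.** *Let $a\in R$ with $h(a)<\nu_K$, and put $\tau=K^+(h(a))$. Then $K^+a\in{\downarrow}S_r$. If $K^+a\notin{\downarrow}S_q$, then also:*

* (i) *if $\beta\in[a]$ and $X_\tau(\beta)\in K$, then $\beta\in K$;*
* (ii) *if $h(a)\ne\tau$ and $\beta\in K\cap[a]$, there is a small $N\in A_q$ with $\tau,\beta\in N$ and $h(a)=\sup(N\cap\tau)$.*

*Proof.* By (F2), the lemma holds for any $a$ with $K^+a\in{\downarrow}S_q$. This covers $a\in S_q$. For $a\in S_r$ we have $K^+a=a$. Then (ii) is vacuous, and (i) holds because $\beta=\min([a]\setminus X_\tau(\beta))$.

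We proceed by induction on the number of steps. Let $b=N^\pm a$ be obtained by an $A_q$-step, with $h(b)<\nu_K$.

If $h(b)\ge\sup(K\cap N\cap\nu)$, then $\nu\not\subseteq K$, since $h(b)<\nu_N$. So $K\in A_q$, and Lemma 8 gives $K^+b\in{\downarrow}S_q$.

Otherwise fix $t\in K\cap N\cap\nu$ with $h(b)\le t$. Since $h(a)\sim_Nh(b)$, also $h(a)\le t$. Thus the induction hypothesis applies to $a$.

*Case 1: $N$ is below $K$.* Choose $d\in S_q$ such that $K^+a\le c$, where $c=\varphi(d)$. Take $Y$ as in (F1). The ordinal
$$\min(Y\setminus h(a))=\min(Y\setminus h(c))\le t$$
lies in $H'\cap Y\subseteq H\cap K$, so it is fixed by $\varphi$. Hence it also equals $\min(Y\setminus h(d))$. Lemma 5(b) gives $N\cap t\subseteq Y$. It follows that $h(d)\le t$ and $h(d)\sim_Nh(a)$.

The set $Y\cap[d]=Y\cap[K^+d]$ lies in $H\cap K$, so it equals its image $Y\cap[c]$. Therefore $K\cap N\cap[a]\subseteq[d]$.

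Let $\alpha\in K\cap[b]$. By Lemma 5(b),
$$N\cap[a]\cap(\alpha+1)=N\cap[b]\cap(\alpha+1)\subseteq N\cap\bigl(X_t(\alpha)\cup\{\alpha\}\bigr)\subseteq K.$$
So the set on the left is included in $[d]$, and Lemma 6(c) gives $\alpha\in[N^\pm d]$. Since $N^\pm d\in S_q$ has the same height as $b$, we obtain $K^+b\le K^+(N^\pm d)\in{\downarrow}S_q$.

*Case 2: $K\cap\mu\subseteq N$.* By Lemma 5(b), $K\cap(t+1)\subseteq N$. Thus $h(a)\sim_Kh(b)$, and their common value $\tau$ under $K^+$ lies in $K\cap N$.

We have $[b]\subseteq X_\tau(\gamma)$ for some $\gamma\in N$. By Lemma 5(b), every $\beta\in[b]$ with $X_\tau(\beta)\in K$ lies in $N\cap[b]=N\cap[a]$. In particular, $K\cap[b]\subseteq N\cap[a]$. Hence $K^+b\le K^+a\in{\downarrow}S_r$.

Suppose $K^+b\notin{\downarrow}S_q$. Then $K^+a\notin{\downarrow}S_q$, and (i) for $b$ follows from (i) for $a$. For (ii), let $h(b)\ne\tau$ and $\beta\in K\cap[b]$.

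If $h(a)\ge\sup(N\cap\tau)$, then $h(a)\sim_N\tau$. So $h(b)=\sup(N\cap\tau)$, and $N$ is a witness.

Otherwise (ii) for $a$ gives a small $N'\in A_q$ with $\tau,\beta\in N'$ and
$$h(a)=\sup(N'\cap\tau)<\sup(N\cap\tau).$$
Then $\operatorname{cf}\tau=\mu$. By Lemma 5(c), $N'$ is below $N$ and $h(a)\in N$. Since $h(a)$ has cofinality $\omega_1$, it is also a limit point of $N\cap\nu$. So $h(b)=h(a)$, and $N'$ is a witness. ∎

Put $A=A_q\cup A_r$. We claim that
$$S_A\subseteq{\downarrow}R.\tag{7}$$
By monotonicity, it suffices to consider a step by a small $N\in A_r$ from an atom $a\in R$. Here $N\subseteq K$, so $h(a)<\nu_K$. By Lemma 11, $K^+a\le c$ for some $c\in S_r$. Lemma 6(c) then gives $N^\pm a\le N^\pm c\in S_r$, proving (7).

**Lemma 12.** *For every $a\in R$ there is $a'\in S_q$ such that $h(a')=\min(H\setminus h(a))$ and $H\cap[a]\subseteq[a']$.*

*Proof.* We first make an observation.

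$(*)$ *If $L\in H$ is a model, $c\in L$ is an atom and $\alpha\in H\cap[c]$, then there is $Z\in H\cap L$ with $\alpha\in Z\subseteq[c]$.*

To see this, take the lexicographically least pair $(t,\gamma)\in L$ with $\alpha\in X_t(\gamma)$. This pair lies in $H$, and $t\le h(c)$. Put $Z=X_t(\gamma)\cap\min(L\setminus(\alpha+1))$. Then $L\cap Z\subseteq X_t(\alpha)\cup\{\alpha\}\subseteq[c]$, so $Z\subseteq[c]$ by elementarity.

For $a\in S_q$, take $a'=a$.

Next let $a=\varphi(d)\in S_r$. Any $Z\in H\cap K$ included in $[a]$ is included in $[d]$, so $(*)$ gives $H\cap[a]\subseteq[d]$. If $h(d)\in K$, take $a'=d$.

Otherwise $K\in A_q$, and $a'=K^-d$ belongs to $S_q$. Put $\xi'=h(a')\in H$. Since $\varphi$ fixes $\min(K\setminus h(d))$ and $h(a)\in K$, we have $h(a)<\xi'$. For $x\in H\cap\xi'$, the ordinal $\min(K\setminus x)$ is fixed by $\varphi$ and is below $h(d)$, so it is below $h(a)$. Hence $\xi'=\min(H\setminus h(a))$. Finally, $[a]\subseteq W_K(h(d))$, so (5) gives $H\cap[a]\subseteq[a']$.

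For the induction step, let $b=N^\pm a$ be obtained by an $A_q$-step, and suppose $a'$ is given. Put $\xi=h(a)$ and $\xi'=h(a')$. If $\xi'<\nu_N$, then
$$H\cap[N^+a]\subseteq[N^+a'].\tag{8}$$
Indeed, given $\alpha$ on the left, $(*)$ gives $Z\in H\cap N$ with $\alpha\in Z\subseteq[N^+a]$. Then $H\cap N\cap Z\subseteq H\cap[a]\subseteq[a']$. Elementarity of $H$ gives $N\cap Z\subseteq[a']$, so $Z\subseteq[N^+a']$.

If $\xi\sim_N\xi'$, take $b'=N^\pm a'$. It has the same height as $b$, and it works by (8) and Lemma 6(b).

Otherwise $\sup(N\cap\xi')$ belongs to $H$ and is at least $\xi$, so it equals $\xi'$. Also $h(b)\le N^+(\xi)<\xi'$. For $x\in H\cap\xi'$ we have
$$\min(N\setminus(x+1))\in H\cap\xi'\subseteq\xi,$$
so $x<N^-(\xi)\le h(b)$. Thus $\xi'=\min(H\setminus h(b))$.

Take $b'=N^-a'\in S_q$, which has height $\xi'$. Note that $[b]\subseteq W_N(\xi')$. If $\xi'=\nu_N$, this gives $[b]\subseteq[\sigma_N]=[b']$. If $\xi'<\nu_N$, then (8) and Lemma 6(b) give $H\cap[b]\subseteq[b']$. ∎

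Define $\psi:H\cup H'\to H$ to be the identity on $H$ and $\varphi^{-1}$ on $H'$. These agree on $H\cap H'$.

**Lemma 13.** *If $\alpha,\beta\in H\cup H'$ and $\alpha\lhd_A\beta$, then $\psi(\alpha)\lhd_q\psi(\beta)$.*

*Proof.* First consider an (E1) edge $\alpha\to_A\delta$ with $\alpha\in H\cup H'$, witnessed by $N$. We show that $\delta\in H\cup H'$ and $\psi(\alpha)\to_q\psi(\delta)$.

If $N\in A_r$, then $\alpha\in K$, so $\alpha\in H'$. By (6), $\delta\in H'$, and we apply $\varphi^{-1}$.

If $N\in A_q$, then by (6) it suffices to show that $\alpha\in H$. So suppose $\alpha\in H'\subseteq K$. By (3), $o(\alpha)=\sup(N\cap o(\delta))$, which is a limit point of $N\cap\nu$ outside $N$. By (4),
$$N\cap\mu=\operatorname{otp}C_{o(\alpha)}\in K.$$
Thus $N$ is below $K$. Since $\operatorname{cf}\alpha=\omega_1$, the ordinal $\alpha$ is a limit point of both $K\cap\lambda$ and $N\cap\lambda$. Lemma 5(a) and (F1) give $\alpha\in H'\cap Y\subseteq H$.

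By the description of paths in Section 4, it remains to treat an (E2) edge $\alpha\to_A\beta$ with both endpoints in $H\cup H'$. By (7), choose $a\in R$ with $\beta\in[a]$ and $\alpha=D_\beta(\xi)$, where $\xi=h(a)=o(\alpha)$. There are four cases.

*Case 1: $\alpha,\beta\in H$.* Then $\xi\in H$, and Lemma 12 gives $\alpha\to_q\beta$.

*Case 2: $\alpha,\beta\in H'$.* Then $\xi\in K$, and Lemma 11 gives $\alpha\to_r\beta$. Apply $\varphi^{-1}$.

*Case 3: $\alpha\in H'\setminus H$ and $\beta\in H\setminus K$.* Then $\xi\in K\setminus H$. All heights of atoms in $S_q$ lie in $H$, so $K^+a\notin{\downarrow}S_q$. By (2), $X_\xi(\beta)=X_\xi(\alpha)\in K$. Lemma 11(i) gives $\beta\in K$, so this case cannot occur.

*Case 4: $\alpha\in H\setminus K$ and $\beta\in H'\setminus H$.* Then $\xi\notin K$. Put $\tau=\min(K\setminus\xi)\le\nu$ and $\delta=D_\beta(\tau)\in K$. By (3), $\sup(K\cap\delta)\le\alpha<\delta$. Hence
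$$\delta=\min(K\setminus\alpha)\in H\cap K.$$
In particular $\delta\ne\beta$, so $\tau<\nu$. Lemma 11 gives $\delta\to_r\beta$, and therefore $\delta\to_q\psi(\beta)$.

If $K^+a\in{\downarrow}S_q$, then $\delta\to_q\beta$, and (6) would put $\beta$ in $H$. So Lemma 11(ii) applies. It gives a small $N\in A_q$ with $\tau,\beta\in N$ and $\xi=\sup(N\cap\tau)<\tau$. Then $\delta\in N$ and $\operatorname{cf}\delta=\mu$, and (3) gives $\sup(N\cap\delta)=\alpha$. Thus $\alpha\to_q\delta\to_q\psi(\beta)$. ∎

**Lemma 14.** *If $(\beta,x,y)\in I_q\cup I_r$, there is no $\alpha\in(x,y]$ with $\alpha\to_A\beta$.*

*Proof.* Suppose there is such an $\alpha$.

First let $\operatorname{cf}\beta=\nu$. By (7), $\alpha=D_\beta(h(a))$ for some $a\in R$ with $\beta\in[a]$. Let $i$ be largest with $D_\beta(i)\le y$, so that $h(a)\le i$. If the triple is in $I_q$, then $i,\beta\in H$, and the atom $a'$ of Lemma 12 violates (P2) for $q$. If it is in $I_r$, then $i,\beta\in K$, and $K^+a\in{\downarrow}S_r$ violates (P2) for $r$.

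Now let $\operatorname{cf}\beta=\mu$ and $\alpha=\sup(N\cap\beta)$, where $N\in A$ is small and $\beta\in N$. The triple and $N$ must come from different conditions.

Suppose the triple is in $I_r$ and $N\in A_q$. Then $\beta\in K\cap N$ and $\alpha\le y<\sup(K\cap\beta)$. By Lemma 5(c), $N$ is below $K$ and $\alpha\in K$. By (F1), $\beta\in H$, and so $\alpha\in H$. Thus $\varphi$ fixes $\alpha$ and $\beta$, and $\alpha\to_q\beta$ gives $\alpha\to_r\beta$. This is a contradiction.

Suppose the triple is in $I_q$ and $N=\varphi(N_0)$ with $N_0\in A_q$. Then $\beta\in H\cap K$, so $\beta\in N_0$. Put $\alpha_0=\sup(N_0\cap\beta)$, so that $\alpha_0\to_q\beta$ and $\varphi(\alpha_0)=\alpha$. If $N_0$ is below $K$, then $\alpha_0\in K$ and $\alpha=\alpha_0$, a contradiction.

Otherwise $K$ is small and belongs to $A_q$. The ordinal $\alpha_1=\sup(K\cap\beta)$ satisfies $\alpha_1\to_q\beta$ and $x<\alpha<\alpha_1\le\alpha_0$. By (P2) for $q$, we get $y<\alpha_1$. So $y'=\min(K\setminus y)\in H\cap K$ is below $\alpha_0$. Applying $\varphi$ gives $y\le y'<\alpha$, again a contradiction. ∎

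*Proof of Proposition 10.* We have $n_r=n_q$ and $s^r_{\varphi(\alpha)}=s^q_\alpha$ for $\alpha\in u_q$. By Lemmas 13 and 14,
$$\bigl(A_q\cup A_r,\ I_q\cup I_r,\ u_q\cup u_r,\ n_q,\ \langle s^q_{\psi(\alpha)}:\alpha\in u_q\cup u_r\rangle\bigr)$$
is a condition. It extends both $q$ and $r$. ∎

## 6. Proofs of the theorems

### Proof of Theorem 2

*Cardinals.* Let $\mathcal E\subseteq\mathbb P$ be a maximal antichain, and let $\mathcal D$ be its downward closure. By Lemma 4, choose $K^*$ containing $\mathbb P$ and $\mathcal E$ with $\nu\subseteq K$. By Proposition 10, every member of $\mathcal E$ is compatible with a member of $\mathcal E\cap K$. So $\mathcal E\subseteq K$, and $\mathbb P$ is $\lambda$-c.c.

Now suppose $p,\mathbb P\in K^*$, with $K^*$ as in Lemma 4 and $\nu_K<\nu$. Lemma 9 and Proposition 10 show that $p+K$ is $(K^*,\mathbb P)$-generic. Taking $K$ small shows that every function $\omega_1^V\to\mu$ in the extension is bounded. Taking $K$ large shows the same for functions $\mu\to\nu$. Thus $\mu,\nu,\lambda$ remain regular.

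*The sets.* Let $G\subseteq\mathbb P$ be generic. Any $\gamma<\lambda$ outside $u_p$ can be added to $u_p$ by setting
$$s_\gamma=\bigcup\{s^p_\alpha:\alpha\in u_p,\ \alpha\lhd_p\gamma\}.$$
Put $T_\alpha=\bigcup\{s^p_\alpha:p\in G,\ \alpha\in u_p\}$. The ordering of $\mathbb P$ makes $T_\alpha\setminus T_\beta$ finite for $\alpha<\beta$.

Given $\beta\in u_p$, we may increase $n_p$ by one and put the new integer into $s_\gamma$ exactly for those $\gamma\in u_p$ with $\gamma\ge\beta$. By density, $T_\beta\setminus T_\alpha$ is infinite for $\alpha<\beta$.

*The clubs.* For $\beta<\lambda$ with $\operatorname{cf}^V\beta\in\{\mu,\nu\}$, let
$$E_\beta=\{\alpha:\alpha\to_p\beta\text{ for some }p\in G\}.$$
By (P3), $T_\alpha\subseteq T_\beta$ for all $\alpha\in E_\beta$.

Given $p$ and $x<\beta$, choose a small model $N$ containing $p,x,\beta$. Then $p+N$ puts $\sup(N\cap\beta)>x$ into $E_\beta$, by (E1) or through $\sigma_N$. So $E_\beta$ is unbounded in $\beta$.

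Suppose $\alpha<\beta$ is a limit ordinal and $\alpha\not\to_p\beta$. Since $\beta$ receives only finitely many edges from $p$, we can add $(\beta,x,\alpha)$ to $I_p$ for some $x<\alpha$. The resulting condition forces that $\alpha$ is not a limit point of $E_\beta$. So $E_\beta$ is closed.

*The collapse.* Finally, force over $V[G]$ with finite partial functions from $\omega$ to $\omega_1^V$. This forcing has size less than $\mu$. In the resulting model,
$$\omega_1=\mu,\qquad\omega_2=\nu,\qquad\omega_3=\lambda.$$
Every $\beta<\lambda$ that now has uncountable cofinality had cofinality $\mu$ or $\nu$ in $V$, so it carries the club $E_\beta$.

The two-step forcing is $\lambda$-c.c. and of size $\lambda$, and $\lambda^\nu=\lambda$ in $V$. Hence $2^{\aleph_0}\le\lambda$. The sets $T_\alpha$ give equality. ∎

### Proof of Theorem 1

Work in the model of Theorem 2. Call $\langle g_\alpha:\alpha\le\gamma\rangle$ a *bounded chain on $\gamma$* if:

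* it is $<^*$-increasing in $\omega^\omega$;
* $g_\alpha(k)\le k$ for all $\alpha$ and $k$;
* for each $\beta\le\gamma$ of uncountable cofinality, $g_\alpha\le g_\beta$ for a club of $\alpha<\beta$.

Setting $T_{\omega_3}=\omega$ and $g_\alpha(k)=|T_\alpha\cap k|$ gives a bounded chain $\langle g_\alpha:\alpha\le\omega_3\rangle$.

We show by induction that there is a bounded chain on every $\gamma<\omega_4$. For $\gamma>0$, choose a continuous increasing sequence $\langle\gamma_i:i\le\delta\rangle$ with $\delta\le\omega_3$, $\gamma_0=0$, $\gamma_\delta=\gamma$, and every $\gamma_{i+1}$ a successor ordinal. If $\gamma$ is a successor, take $\delta=1$.

For $i<\delta$, take a bounded chain $\langle g^i_\alpha\rangle$ on the predecessor of $\gamma_{i+1}$. Restrict it to $[\gamma_i,\gamma_{i+1})$, and replace $g^i_{\gamma_i}$ by the zero function. Put
$$F_\alpha(k)=(k+1)g_i(k)+g^i_\alpha(k)\quad(\gamma_i\le\alpha<\gamma_{i+1}),\qquad F_\gamma(k)=(k+1)g_\delta(k).$$
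This sequence is $<^*$-increasing. The club requirement inside an interval comes from $g^i$. If $\gamma_i$ has uncountable cofinality, then so does $i$, and the requirement at $\gamma_i$ comes from $g$.

Since $F_\alpha(k)<(k+1)^2$, the functions
$$m\mapsto F_\alpha\bigl(\lfloor\sqrt{m+1}\rfloor-1\bigr)$$
form a bounded chain on $\gamma$. This completes the induction.

Now fix a limit $\gamma<\omega_4$ and a bounded chain $\langle g_\alpha:\alpha\le\gamma\rangle$. Let $j(\alpha)=j$ if $\operatorname{cf}\alpha=\omega_j$ with $j\in\{1,2,3\}$, and let $j(\alpha)=0$ otherwise. Put
$$f_\alpha=4g_\alpha+j(\alpha)+1.$$
Every $\beta$ of uncountable cofinality has a club of limit ordinals of smaller cofinality. Hence $f_\alpha<f_\beta$ for a club of limit ordinals $\alpha<\beta$.

We now make finite changes at successor indices. For $\alpha=\beta+k<\gamma$, with $\beta$ zero or a limit and $1\le k<\omega$, choose $m\ge k$ such that $f_\alpha$ is strictly below $f_{\beta+\omega}$ from $m$ on. Reset $f_\alpha$ to zero below $m$. Then $f_\alpha<f_{\beta+\omega}$ everywhere, and $f_\alpha$ vanishes below $k$. This gives the last clause in the definition of a very strongly increasing sequence, as well as the required club at each ordinal $\beta+\omega$.

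It remains to consider a limit $\beta$ of countable cofinality that is not of the form $\beta'+\omega$. Given $\beta'<\beta$, choose $n$ such that $f_{\beta'+\omega}$ is strictly below $f_\beta$ from $n$ on. Choose $\alpha\in(\beta',\beta'+\omega)$ such that $f_\alpha<f_{\beta'+\omega}$ and $f_\alpha$ vanishes below $n$. Since $f_\beta$ is everywhere positive, $f_\alpha<f_\beta$. A cofinal $\omega$-sequence of such $\alpha$ is the required club.

Thus $\langle f_\alpha:\alpha<\gamma\rangle$ is very strongly increasing, with $n_\beta=0$ at every limit $\beta$. Initial segments give all remaining lengths below $\omega_4$. ∎
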